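\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{tm}{Theorem}
\newtheorem{la}{Lemma}
\newtheorem{pn}{Proposition}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\I}{{\cal I}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\OA}{\mathrm{OA}}
\allowdisplaybreaks
\begin{document}

\begin{center}
{\large\bf BERRY--ESSEEN BOUNDS OF OPTIMAL ORDER}\\
{\large\bf FOR RANDOMIZED ORTHOGONAL ARRAY}\\
{\large\bf SAMPLING DESIGNS}\footnote{{\em AMS subject classifications.}
Primary 62E20; secondary 60F05, 65C05.}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{quote}
The integral of $f$ over $[0,1)^d$ can be estimated by averaging $f$ over a
randomized orthogonal array, or an OA-based Latin hypercube, with $N$ runs and
$q$ symbols. For strength two and $N=q^2$, this article shows that the estimator
obeys the classical Berry--Esseen bound $C_d\rho/\sqrt N$, where $\rho$ is a
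standardized third absolute moment. No smoothness is needed. For strength
$t\ge3$ and $N=q^t$ the classical bound is false. The worst-case order is
$q^{-1/2}$ if $t$ is odd and $d\ge3(t+1)/2$, and $q^{-1}$ otherwise. The
central limit theorem itself is proved for square integrable $f$ and all arrays
of index $o(q)$, and it can fail at index $q/2$.
\end{quote}

\section{Introduction}

Let $f:[0,1)^d\to\mathbb R$ be square integrable, and consider the problem of
estimating $\mu=\int f(x)\,dx$ from $N$ values of $f$. Write
$[q]=\{0,\ldots,q-1\}$, where $q\ge2$, and let $1\le t<d$. An $N\times d$ matrix
$A=(a_{i,j})$ over $[q]$ belongs to $\OA(N,d,q,t)$ if, in any $t$ of its columns,
each element of $[q]^t$ appears in $\lambda=N/q^t$ rows. The numbers $t$ and
$\lambda$ are the strength and the index. The array is free of coincidence
defect if no two rows agree in $t+1$ columns. When $\lambda=1$, two rows agree
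in at most $t-1$ columns.

The randomized orthogonal array design of Owen (1992) and the OA-based Latin
hypercube of Tang (1993) both consist of points $X_1,\ldots,X_N$ with coordinates
\[
X_{i,j}=\frac1q\Big(\pi_j(a_{i,j})+\frac{\omega_{i,j}+U_{i,j}}{n}\Big).
\]
Here the $\pi_j$ are uniform random permutations of $[q]$, the $U_{i,j}$ are
uniform on $[0,1)$, and $n$ and $\omega_{i,j}$ are as follows.
\begin{itemize}
\item Design {\em oas}: $n=1$ and $\omega_{i,j}=0$.
\item Design {\em oal}: $n=N/q$ and, for every column $j$ and symbol $b$, the
family $(\omega_{i,j}:a_{i,j}=b)$ is a uniform random ordering of $[n]$.
\end{itemize}
All permutations, orderings and uniform variables are independent. Design
{\em oal}$^*$ is {\em oal} applied after an independent uniform permutation of
the columns of $A$. For each design we put
\[
S(h)=\sum_{i=1}^Nh(X_i),\qquad \hat\mu=\frac{S(f)}N,\qquad
\sigma^2=\Var(\hat\mu),\qquad W=\frac{\hat\mu-\mu}{\sigma},
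\]
and $\Delta=\sup_x|\Pr(W\le x)-\Phi(x)|$, with $\Phi$ the standard normal
distribution function. Let $f=\sum_{u\subset\{1,\ldots,d\}}f_u$ be the ANOVA
decomposition of $f$, and let $f_{rem}=\sum_{|u|>t}f_u$.

Loh (2008) proved that $W$ is asymptotically normal for all three designs when
$t=2$, $\lambda=1$, $f_{rem}\ne0$ and the partial derivatives of $f$ of order $d$
are H\"older continuous. The most general result known to us is that of He and
Qian (2014), which treats {\em oas} and {\em oal}.

\begin{tm}[He and Qian]\label{tm:hq}
Let $f$ be continuous on $[0,1]^d$. Along any sequence of arrays in
$\OA(N,d,q,t)$ that are free of coincidence defect and have $\lambda/q\to0$,
$N^{1/2}(\hat\mu-\mu)$ converges in law to the normal distribution with mean $0$
and variance $\|f_{rem}\|_2^2$.
\end{tm}

Rates of convergence have been studied for {\em oas} with $d=3$, $t=2$ and
$\lambda=1$, beginning with Loh (1996); see also Laipaporn (2005), Sungkamongkol
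(2009) and, for nonuniform bounds, Rerkruthairat and Thongtha (2016). To our
knowledge the best rate in that literature is $q^{-1/2}=N^{-1/4}$, and it
requires at least four moments. For a sum governed by a single random
permutation, on the other hand, Bolthausen (1984) obtained the full analogue of
the Berry--Esseen theorem. Our purpose is to do the same for orthogonal arrays.

For $J\subset\{1,\ldots,d\}$, a {\em $J$-cell} is a box whose $j$th side has the
form $[b/q,(b+1)/q)$ for $j\in J$ and is $[0,1)$ for $j\notin J$. The
{\em strata} are the $J$-cells with $|J|\le t$ and, for the Latin hypercube
designs only, the {\em slabs} $\{x:b/N\le x_j<(b+1)/N\}$. A stratum $Q$ contains
exactly $N|Q|$ design points. Let $P$ be the orthogonal projection of $L^2$ onto
the span of the indicators of the strata, and put
\[
r=f-Pf,\qquad \rho=\|r\|_3^3/\|r\|_2^3 .
\]
Then $\hat\mu-\mu=S(r)/N$. We shall see in Section 2 that
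$1\le\rho\le C\|f\|_3^3/\|f_{rem}\|_2^3$, with $C$ depending only on $d$. Thus
$\rho$ stays bounded for a fixed $f\in L^3$ with $f_{rem}\ne0$. The following is
our main result.

\begin{tm}\label{tm:be}
Let $2\le t<d$, $A\in\OA(q^t,d,q,t)$ and $f\in L^3$. Use any of the three
designs and suppose that $\sigma>0$. There is a real number $\kappa$ with
$|\kappa|\le Cq^{-1/2}$ such that
\begin{equation}\label{eq:main}
\sup_x\Big|\Pr(W\le x)-\Phi(x)-\frac\kappa6(1-x^2)\Phi'(x)\Big|\le\frac{C\rho}{q},
\end{equation}
where $C$ depends only on $d$. Moreover $\kappa=0$ unless $t$ is odd and
$d\ge3(t+1)/2$. In particular,
\[
\Delta\le C\rho/\sqrt N\qquad\mbox{for every $A\in\OA(q^2,d,q,2)$.}
\]
\end{tm}

The next theorem removes both the continuity and the coincidence hypothesis from
Theorem \ref{tm:hq}. Let $M_u$ be the number of ordered pairs of rows, equal or
not, that agree in all columns of $u$.

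\begin{tm}\label{tm:clt}
Let $1\le t<d$, $f\in L^2$ and $f_{rem}\ne0$. For the designs oas and oal, along
any sequence of arrays in $\OA(N,d,q,t)$ with $\lambda/q\to0$, we have
$N^2\sigma^2\sim\sum_{|u|>t}M_u\|f_u\|_2^2$ and $\Delta\to0$. The same holds for
oal$^{\,*}$ if the arrays are free of coincidence defect.
\end{tm}

The rates in Theorem \ref{tm:be} and the condition $\lambda=o(q)$ in Theorem
\ref{tm:clt} are sharp, in the following sense.

\begin{tm}\label{tm:sharp}
In each case below there are a fixed bounded $f$ with $f_{rem}\ne0$, a constant
$c>0$ and a sequence of arrays in $\OA(N,d,q,t)$ with $q\to\infty$ for which the
conclusion holds, both for oas and for oal.
\begin{enumerate}
\item[(a)] For $2\le t<d$: $\lambda=1$ and $\Delta\ge c/q$.
\item[(b)] For odd $t\ge3$ and $d\ge3(t+1)/2$: $\lambda=1$ and
$\Delta\ge c/\sqrt q$.
\item[(c)] For $t\ge1$ and $d=t+1$: $\lambda=q/2$, the arrays are free of
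coincidence defect, and $W$ has a nonnormal limit.
\end{enumerate}
\end{tm}

We do not obtain a rate for $\lambda>1$, and we make no attempt to evaluate $C$.

The article is organized as follows. Section 2 refines the ANOVA decomposition
and computes variances. Section 3 proves joint asymptotic normality of the
components by the method of moments, the method used also by He and Qian (2014).
Section 4 estimates the characteristic function up to frequencies of order
$q/\rho$. The Appendix contains a combinatorial estimate and the proofs of
Theorems \ref{tm:be}--\ref{tm:sharp}.

Two devices in Section 4 have well-known antecedents. We divide $e^{\ii h}$ by a
factor whose product over the design is not random. This is a complex,
higher-order form of the scaling of Sinkhorn (1964), which McCullagh (2012)
used to approximate permanents. We also reduce high frequencies to low
ones by a Cauchy--Schwarz symmetrization, in the tradition of Weyl differencing
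and of G\"otze (1979).

Finally, some notation. The letters $C$ and $c$ denote positive constants that
depend only on $d$ and may change from line to line; the same applies to
$O(\cdot)$. We write $\I$ for an indicator, $\ii=\sqrt{-1}$ and
$(q)_k=q(q-1)\cdots(q-k+1)$.

\section{ANOVA decomposition}

In Sections 2--4 the design is {\em oas} or {\em oal}. The intervals of
{\em level} $0$, $1$ and $2$ are those of the regular partitions of $[0,1)$ with
mesh $1$, $1/q$ and $1/(nq)$. Let $E_0,E_1,E_2$ be the corresponding averaging
operators and $E_3$ the identity. Put $D_0=E_0$ and $D_i=E_i-E_{i-1}$. For
$s\in\{0,1,2,3\}^d$ define
\[
h_s=(D_{s_1}\otimes\cdots\otimes D_{s_d})h,\qquad u(s)=\{j:s_j>0\}.
\]
The $h_s$ are orthogonal, and $f_u=\sum_{u(s)=u}f_s$. If $n=1$, then $D_2=0$ and
indices with an entry $2$ are omitted.

Call $s$ {\em coarse} if all $s_j\le1$, and {\em fine} otherwise. Call $s$
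{\em balanced} if it is coarse with $|u(s)|\le t$, or if its only nonzero entry
is a single $2$. Then $Ph$ is the sum of the $h_s$ with $s$ balanced, and
\begin{equation}\label{eq:exact}
S(Ph)=N\int h .
\end{equation}
Expanding the $D_i$ shows that $P$ is a signed sum of at most $C$ operators, each
of which averages over the members of a partition into strata. Hence
$\|Ph\|_p\le C\|h\|_p$ for $1\le p\le\infty$. Since $\|r\|_2\ge\|f_{rem}\|_2$,
the bound on $\rho$ in the Introduction follows. Also
$M_v\le N^2q^{-\min(|v|,t)}$, so that
\begin{equation}\label{eq:Mv}
M_u\ge N,\qquad M_v\,q^{|v|-|u|}\le N\lambda/q\qquad
\mbox{if $v\subsetneq u$ and $|u|>t$.}
\end{equation}

\begin{pn}\label{pn:var}
For real $h\in L^2$ we have $\Var\,S(h)=\sum_sw_s\|h_s\|_2^2$, the sum being over
unbalanced $s$, with weights that do not depend on $h$. If $s$ is coarse, then
$w_s=M_{u(s)}+O(N\lambda/q)$. If $s$ is fine, then $0\le w_s\le2N$, and
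$w_s=N+O(N/q)$ when $t\ge2$.
\end{pn}

{\sc Proof.} By (\ref{eq:exact}) we may assume $Ph=0$. For $i\ne i'$ and
functions $g,g'$ of one variable, the covariance formula for sampling without
replacement gives
\[
Eg(X_{i,j})g'(X_{i',j})=\sum_{l=0}^3\theta_l\langle D_lg,D_lg'\rangle .
\]
Here $\theta=(1,-1/(q-1),0,0)$ if $a_{i,j}\ne a_{i',j}$. If $a_{i,j}=a_{i',j}$,
then $\theta=(1,1,0,0)$ for {\em oas} and $\theta=(1,1,-1/(n-1),0)$ for
{\em oal}. The columns are independent, so the variance formula holds with
$w_s=N+\sum_{i\ne i'}\prod_j\theta_{s_j}(i,i',j)$.

For coarse $s$, classify the pairs by the subset of $u(s)$ on which they agree
and use (\ref{eq:Mv}). If $s$ has an entry $3$, then $w_s=N$. If $s_j=2$, then
for given $i$ only the $n-1$ rows agreeing with it in column $j$ contribute, each
at most $1/(n-1)$ in absolute value. If moreover $s$ has no entry $3$, then
$u(s)$ has a second element $j'$. When $t\ge2$, at most $n/q$ of these rows agree
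with row $i$ in column $j'$, and the others carry a further factor of modulus at
most $1/(q-1)$. \hfill$\Box$

\section{A multivariate central limit theorem}

We use the following discrete form of the generalized H\"older inequality of
Finner (1992). Let $F_1,\ldots,F_k$ be functions of some of the variables
$x_1,\ldots,x_m$, which range over finite sets. If every variable is an argument
of at least $p$ of the functions, then
\begin{equation}\label{eq:holder}
\sum_x\prod_l|F_l|\le\prod_l\|F_l\|_{\ell^p}.
\end{equation}
It follows by applying H\"older's inequality to one variable at a time.

For $|u|>t$ and $x\in[q]^u$, let $G_u(x)$ be the average of $f_u$ over the
$u$-cell with index $x$. Define
\[
V_u=M_u^{-1/2}\sum_{i=1}^NG_u\big((\pi_j(a_{i,j}))_{j\in u}\big).
\]

\begin{pn}\label{pn:mclt}
If $f\in L^2$ and $\lambda/q\to0$, then $(V_u:|u|>t)$ converges in law to a vector
of independent centered normal variables with variances $\|f_u\|_2^2$.
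\end{pn}

{\sc Proof.} By Proposition \ref{pn:var}, the linear maps $f\mapsto V_u$ are
uniformly bounded in $L^2$. We may therefore assume that $f$ is bounded, and it
suffices to prove convergence of mixed moments. Constants in this proof may
depend on $f$ and on the order of the moment.

For $b\in[q]^u$, count the rows that equal $b$ on $u$. Center this tensor in each
argument, divide by $M_u^{1/2}$, and call the result $T_u$. Since $G_u$ sums to
zero in each argument, $V_u=\sum_bT_u(b)G_u(\pi(b))$. By (\ref{eq:Mv}),
\[
1\ge\|T_u\|_{\ell^2}^2=M_u^{-1}\sum_{v\subset u}(-q)^{|v|-|u|}M_v\to1 .
\]
Split $u$ into nonempty sets $v,v'$ and regard the uncentered counts as a matrix.
Its row and column sums are at most $Nq^{-\min(|v|,t)}$ and $Nq^{-\min(|v'|,t)}$,
so its operator norm is at most $Nq^{-(t+1)/2}$. Centering multiplies it on both
sides by projections. Hence, for every such split,
\begin{equation}\label{eq:op}
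\|T_u\|_{op}\le(\lambda/q)^{1/2}.
\end{equation}

For a partition $\alpha$ of a finite set $I$, let $|\alpha|$ be its number of
blocks, and write $b\sim\alpha$ if $b\in[q]^I$ is constant on the blocks.
The probability that $\pi_j(b_l)=x_l$ for all $l\in I$ is $1/(q)_{|\zeta|}$ if $b$
and $x$ induce the same partition $\zeta$, and is $0$ otherwise. By M\"obius
inversion it equals
$\sum_{\alpha,\gamma}w(\alpha,\gamma)\I\{b\sim\alpha,\,x\sim\gamma\}$, where
\[
w(\alpha,\gamma)=\sum_{\zeta\le\alpha\wedge\gamma}
\frac{\mbox{M\"ob}(\zeta,\alpha)\,\mbox{M\"ob}(\zeta,\gamma)}{(q)_{|\zeta|}} .
\]
Here $\le$ denotes refinement. Thus
$w(\alpha,\gamma)=O(q^{-|\alpha\wedge\gamma|})$ and
$q^{|\alpha|}w(\alpha,\alpha)\to1$.

Fix $u_1,\ldots,u_k$ and apply this in each column, with $I_j=\{l:j\in u_l\}$. We get
\[
E\prod_{l=1}^kV_{u_l}=\sum_{\alpha,\gamma}T(\alpha)G(\gamma)
\prod_jw(\alpha_j,\gamma_j).
\]
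Here $T(\alpha)$ is the sum of $\prod_lT_{u_l}$ with one summation variable for
each block of each $\alpha_j$, and $G(\gamma)$ is defined likewise. Both vanish
if there is a singleton block. Also $G(\gamma)=O(\prod_jq^{|\gamma_j|})$, so each
term is $O(|T(\alpha)|)$.

Suppose that $\alpha$ has a block of size at least $3$. Fix its variable and apply
(\ref{eq:holder}) with $p=2$ to the others. Bound two of the resulting slice
norms by Cauchy--Schwarz and the rest by (\ref{eq:op}). This gives
$T(\alpha)\to0$. Suppose next that all blocks have size $2$ and that two factors
share a variable without having the same set of variables. By (\ref{eq:op}),
summing over their shared variables produces a tensor of $\ell^2$ norm at most
$(\lambda/q)^{1/2}$. Again $T(\alpha)\to0$ by (\ref{eq:holder}).

The remaining $\alpha$ are those induced by a division of the factors into pairs
$\{l,l'\}$ with $u_l=u_{l'}$. For these, $T(\alpha)\to1$, and only $\gamma$ with
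all $\gamma_j\le\alpha_j$ can contribute in the limit. As singletons are excluded,
$\gamma=\alpha$, and the term tends to the product of $\|f_{u_l}\|_2^2$ over the
pairs. This is the formula for the mixed moments of the stated normal vector.
\hfill$\Box$

\section{Estimates for the characteristic function}

Throughout this section $\lambda=1$ and $t\ge2$. Write
\[
\varphi(h)=Ee^{\ii S(h)},\qquad m_2(h)=N\int|h|^2,\qquad m_3(h)=N^{3/2}\int|h|^3 .
\]
By H\"older's inequality, for every measurable set $Q$,
\begin{equation}\label{eq:mass}
m_2(h\I_Q)\le m_3(h\I_Q)^{2/3}|Q|^{1/3}.
\end{equation}
We need the norms
\[
[h]_J=\Big(\sum_{J\text{-cells }Q}m_2(h\I_Q)^{3/2}\Big)^{1/3},\qquad
[h]=[h]_\emptyset=m_2(h)^{1/2}.
\]
They are monotone in $|h|$ and decrease as $J$ grows. Applying $E_1$ or $E_2$ in
one coordinate does not increase any $m_2(h\I_Q)$, and $E_0$ is $E_1$ followed by
an average of cyclic shifts by multiples of $1/q$. Hence $[h_s]_J\le C[h]_J$ and
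$[Ph]_J\le C[h]_J$.

For a complex function $y$ put $\nu_0(y)=1$ and
\[
\nu_k(y)=\sum_{i_1,\ldots,i_k\text{ distinct}}E\,y(X_{i_1})\cdots y(X_{i_k}).
\]
For independent points and $\int y=0$, these sums would vanish for $k\ge1$. The
next proposition, proved in the Appendix, shows that they are small when $Py=0$.
Let $\chi=1/d^2$.

\begin{pn}\label{pn:graph}
Let $q\ge6$. There is a trilinear form $\Theta$ on $L^2$, real on real functions,
with
\begin{equation}\label{eq:theta}
|\Theta(y_1,y_2,y_3)|\le Cq^{-1/2}[y_1][y_2][y_3],
\end{equation}
which vanishes unless $t$ is odd and $d\ge3(t+1)/2$, and which has the following
property. Let $B\ge\max(R,1)$, $\beta\ge q^{-1/6}$ and
$q^{-1/2}\le\varepsilon\le1$. Suppose that $Py=0$, $\|y\|_\infty\le B$ and
\[
[y]\le R,\qquad [y]_J\le\beta R\ \ (|J|=1),\qquad [y]_J\le\varepsilon R\ \ (|J|=2).
\]
Then, with $k_0$ depending only on $d$,
\begin{align}
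|\nu_k(y)-\I\{k=3\}\Theta(y,y,y)|&\le(Ck)^{Ck}RB^{k-1}\beta^3q^{-1/2},
&&1\le k\le q/2,\label{eq:small}\\
|\nu_k(y)|&\le(Ck)^{Ck}B^k\varepsilon^{ck^\chi},&&k_0\le k\le q/2.\label{eq:large}
\end{align}
\end{pn}

A {\em small box} is a $J$-cell with $|J|=2$ or, for {\em oal}, a slab. Its volume
is at most $q^{-2}$. In what follows $1/q\le\eta<\eta_0$, where $\eta_0$ is a
sufficiently small constant depending only on $d$, and
\[
L=\log(1/\eta),\qquad m_*=L^{1+\chi/2},\qquad \delta=1/(25d).
\]

\begin{pn}\label{pn:exp}
Let $h$ be real with $Ph=0$. Suppose that $m=m_2(h)\le m_*$, that
$\Lambda=N\|h\|_3^3\le m_*$, and that $m_2(h\I_Q)\le\eta^\delta$ for every small
box $Q$. Then there is a function $y$ with $Py=0$, $\|y\|_\infty\le C$,
$[y]_J\le C[h]_J$ for all $J$, and $[y-\ii h]^2\le C\Lambda$, such that
\begin{equation}\label{eq:exp}
\varphi(h)=e^{-m/2+O(\Lambda)}\Big(1+\sum_{k=2}^{k_1}\frac{\nu_k(y)}{k!}
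+O(\eta^2)\Big)+O(e^{-m_*}).
\end{equation}
Here $k_1\ge4$ depends only on $d$, and the large parenthesis is $O(m_*^{k_1})$.
\end{pn}

{\sc Proof.} Let $\tilde h\in(-\pi,\pi]$ be $h$ reduced modulo $2\pi$, so that
$\varphi(h)=\varphi(\tilde h)$. For complex $|z|<3$ put $F=e^{z\tilde h}$.
Considering $|h|<\pi$ and $|h|\ge\pi$ separately, we find
\begin{equation}\label{eq:taylor}
\begin{gathered}
|F-1|\le C\min(1,|h|),\qquad |F-1-zh|\le C|h|^{3/2},\\
|F-1-zh-z^2h^2/2|\le C|h|^3 .
\end{gathered}
\end{equation}
Each stratum is a disjoint union of strata of volume $1/N$, and each of those
lies in a small box. So the average of $h^2$ over any stratum is at most
$\eta^\delta$. The Cauchy--Schwarz inequality on each stratum gives
\begin{equation}\label{eq:contr}
\|P((F-1)g)\|_p\le C\eta^{\delta/2}\|g\|_p,\qquad p=2,\infty .
\end{equation}

We look for $g$ in the range of $P$ with $P(Fe^{-g}-1)=0$, that is,
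\begin{equation}\label{eq:fix}
g=P(F-1)+P\big((F-1)(e^{-g}-1)\big)+P(e^{-g}-1+g).
\end{equation}
By (\ref{eq:contr}), $\|P(F-1)\|_\infty\le C_1\eta^{\delta/2}$ for a constant
$C_1$. On the ball $\|g\|_\infty\le2C_1\eta^{\delta/2}$, the right side of
(\ref{eq:fix}) has Lipschitz constant at most $C\eta^{\delta/2}\le1/2$. Hence
there is a unique solution $g_z$ in this ball. It is a uniform limit of iterates,
so it is analytic in $z$, and $g_0=0$. Put $y_z=Fe^{-g_z}-1$.

Taking the norm $[\cdot]_J$ in (\ref{eq:fix}) and absorbing the last term gives
$[g_z]_J\le C[h]_J$, and hence $[y_z]_J\le C[h]_J$. Taking the $L^2$ norm and
absorbing the last two terms gives
\[
\|g_z\|_2^2\le C\|P(F-1)\|_2^2=C\|P(F-1-zh)\|_2^2\le C\Lambda/N .
\]
Thus $[y_z-zh]^2\le C\Lambda$. Now integrate (\ref{eq:fix}), and use
(\ref{eq:taylor}) together with $\int(F-1)g_z=\int g_zP(F-1)$. This yields
\[
N\int g_z=N\int(F-1)+O(\Lambda)=z^2m/2+O(\Lambda).
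\]
Since $F=e^{g_z}(1+y_z)$, it follows from (\ref{eq:exact}) that
\[
Z(z):=Ee^{zS(\tilde h)}=e^{N\int g_z}\sum_{k=0}^N\frac{\nu_k(y_z)}{k!}.
\]

Let $M$ be the least even integer exceeding $L^{1+\chi}$, so that $M\le q/2$. Let
$Z_M(z)$ be the last expression with the sum cut off at $k=M$. For $|J|=2$ we have
$[h]_J^3\le m\eta^{\delta/2}$. So Proposition \ref{pn:graph} applies to $y_z$ with
$R=B=Cm_*^{1/2}$, $\beta=1$ and $\varepsilon=\eta^{\delta/6}$. For $k\le M$,
\[
\log\big((Ck)^{Ck}B^k\big)\le Ck\log L\le Ck^\chi L^{1-\chi^2}\log L .
\]
As $\eta_0$ is small, (\ref{eq:large}) gives $|\nu_k(y_z)|\le\eta^{ck^\chi}$ for
$k_0\le k\le M$. Choose $k_1\ge\max(k_0,4)$ so that this is at most $\eta^2$ for
$k>k_1$. The terms with $k\le k_1$ are $O(m_*^{k_1})$ by (\ref{eq:theta}) and
(\ref{eq:small}), and $\nu_1(y_z)=0$. Hence $Z_M(\ii)$ is the first term on the
right of (\ref{eq:exp}), with $y=y_{\ii}$, and $|Z_M(z)|\le e^{Cm_*}$ for
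$|z|\le2$.

Because $y_0=0$, the functions $Z$ and $Z_M$ have the same Taylor coefficients up
to order $M$. The coefficients $c_k$ of $Z_M$ satisfy
$|c_k|\le2^{-k}e^{Cm_*}$ by Cauchy's estimate. Since $S(\tilde h)$ is real and $M$
is even,
\[
\Big|Z(\ii)-\sum_{k<M}c_k\ii^k\Big|\le\frac{ES(\tilde h)^M}{M!}=c_M .
\]
Therefore $|Z(\ii)-Z_M(\ii)|\le3\cdot2^{-M}e^{Cm_*}\le e^{-m_*}$. \hfill$\Box$

\medskip
Proposition \ref{pn:exp} reaches only frequencies of logarithmic size. To go
further, we replace $h$ by a function with smaller $m_2$, keeping the same array.

Divide every interval of level $2$ into the same number, at least $q^2$, of equal
intervals of {\em level} $3$. A {\em step function} is a real function that is
constant on products of these intervals. A {\em family} of level $l$ consists of
the intervals of level $l$ inside one interval of level $l-1$. Level $2$ being
omitted for {\em oas}, every family has at least $q$ members.

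A {\em swap} exchanges two members of a family by translation, in one coordinate.
Swaps commute with $E_0,\ldots,E_3$ and hence with $P$. Applying a fixed swap to
all the design points does not change their joint law. Indeed, a swap of level $1$
composes $\pi_j$ with a transposition. One of level $2$ does the same to one of the
orderings $\omega$, given $\pi$. One of level $3$ applies measure-preserving maps
to the $U_{i,j}$, given $\pi$ and $\omega$.

\begin{la}\label{la:thin}
Let $q$ exceed a constant depending only on $d$, and let $T$ be an integer with
$1\le T\le q^{1/(4d)}$. Let $h$ be a step function with $Ph=0$, $m=m_2(h)\ge1$ and
$m_3(h)\le qm$. Then there is a step function $h'$ with $Ph'=0$ such that
\begin{gather}
\frac{cm}T\le m_2(h')\le\frac mT,\qquad
\frac{m_3(h')}{m_2(h')}\le C\frac{m_3(h)}m,\label{eq:t1}\\
m_2(h'\I_Q)\le mq^{-1/(2d)}+C\big(m_3(h')/q\big)^{2/3}T^{-1/3}
\quad\mbox{for small boxes $Q$},\label{eq:t2}\\
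|\varphi(h)|^2\le|\varphi(h')|+\exp(-cq^{1/(4d)}).\label{eq:t3}
\end{gather}
\end{la}

{\sc Proof.} Choose an unbalanced $s$ with $m_2(h_s)\ge4^{-d}m$, and put $u=u(s)$.
For each $j\in u$, independently, take a uniform random maximal matching in every
family of level $s_j$. Let $\iota_j$ be the operator that performs all the
corresponding swaps in coordinate $j$. On the range of $D_{s_j}$, the mean of
$\iota_j$ is multiplication by $-1/(l-1)$ if the family size $l$ is even, and by
$0$ if it is odd. Also $\iota_j$ is self-adjoint and $(1-\iota_j)^2=2(1-\iota_j)$.
Hence $Em_2(\prod_{j\in u}(1-\iota_j)h_s)\ge m_2(h_s)$. These operators preserve
the orthogonal components, so we can fix matchings for which
\[
g=\prod_{j\in u}(1-\iota_j)h\quad\mbox{satisfies}\quad m_2(g)\ge4^{-d}m .
\]

For a matched pair $p$ in coordinate $j$, viewed as the union of its two
intervals, put $h^p=\I\{x_j\in p\}(1-\iota_j)h$. For each $j$,
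\[
\sum_pm_2(h^p)\le4m,\qquad \sum_pm_3(h^p)\le8m_3(h).
\]
Let $K=q^{1/(2d)}$, and call $p$ {\em heavy} if $m_2(h^p)>m/K$. There are at most
$4K$ heavy pairs in each coordinate. Let $H$ be the set of $x$ such that $x_j$ lies
in a heavy pair for every $j\in u$. Since $s$ is unbalanced and $t\ge2$, the
product over $j\in u$ of the lengths of the intervals of level $s_j$ is at most
$q^{-3}$. Thus $|H|\le(8K)^dq^{-3}=Cq^{-5/2}$, and (\ref{eq:mass}) gives
\[
m_2(g\I_H)\le Cm^{2/3}q^{-1/6}\le m_2(g)/2 .
\]

The function $g$ vanishes unless every $x_j$, $j\in u$, lies in a matched pair.
So, for some $j\in u$, the nonheavy pairs of coordinate $j$ carry at least
$m_2(g)/(2d)$ of $m_2(g)$. Fix this $j$. Since
$g\I\{x_j\in p\}=\prod_{j'\in u\setminus\{j\}}(1-\iota_{j'})h^p$, the sum of
$m_2(h^p)$ over the nonheavy pairs is at least $2c_1m$, for a constant
$c_1\in(0,1)$. Discard the heavy pairs, and also those with
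\[
m_3(h^p)>\frac{8m_3(h)}{c_1m}\,m_2(h^p).
\]
The sum of $m_2(h^p)$ over the surviving pairs is at least $c_1m$.

Distribute the pairs of each family as evenly as possible among $T$ groups. Each
group covers at most a fraction $1/T+2/q\le3/T$ of every family. In some group the
surviving pairs have total $m_2$ at least $c_1m/T$, while each contributes at most
$m/K\le c_1m/(2T)$. So that group contains a set ${\cal P}$ of surviving pairs with
\[
m':=\sum_{p\in{\cal P}}m_2(h^p)\in[c_1m/(2T),\,c_1m/T].
\]

Let $\iota,\iota'$ be independent random maps, each of which performs every swap
in ${\cal P}$ independently with probability $1/2$. By the invariance of the
design and the Cauchy--Schwarz inequality,
\[
|\varphi(h)|^2\le E_X\big|E_\iota e^{\ii S(h\circ\iota)}\big|^2
=E_{\iota,\iota'}\,\varphi(h\circ\iota-h\circ\iota').
\]
The function $h\circ\iota-h\circ\iota'$ is annihilated by $P$. It equals
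$\sum_{p\in{\cal P}}\xi_ph^p$, where the $\xi_p^2$ are independent and uniform on
$\{0,1\}$. By Hoeffding's inequality, its $m_2$ is at least $m'/4$ except with
probability at most $\exp(-m'K/(8m))\le\exp(-cq^{1/(4d)})$. Among the outcomes
with $m_2\ge m'/4$, let $h'$ maximize $|\varphi|$. Then (\ref{eq:t1}) and
(\ref{eq:t3}) hold.

Finally let $Q$ be a small box. If its $j$th side lies in a single interval of
level $s_j$, then $m_2(h'\I_Q)\le m/K$. Otherwise that side is a union of whole
families, so the support of $h'\I_Q$ has volume at most $3q^{-2}/T$. Now
(\ref{eq:t2}) follows from (\ref{eq:mass}). \hfill$\Box$

\begin{pn}\label{pn:cf}
Let $f$ be a step function with $r\ne0$ and $\eta:=\rho/q<\eta_0$. Put $r_0=r/[r]$
and $\kappa=\Theta(r_0,r_0,r_0)$. There is $c_0>0$, depending only on $d$, such
that for $|\tau|\le c_0/\eta$,
\[
\Big|\varphi(\tau r_0)-e^{-\tau^2/2}\Big(1+\frac{\kappa(\ii\tau)^3}6\Big)\Big|
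\le C\big(\eta|\tau|e^{-\tau^2/4}+\eta^2\big).
\]
\end{pn}

{\sc Proof.} Let $h=\tau r_0$, so that $m_2(h)=\tau^2$ and $m_3(h)=|\tau|^3\rho$.

Suppose first that $\tau^2\le m_*$. Since $\sqrt N\ge q$, we have
$\Lambda\le|\tau|^3\eta\le1$. By (\ref{eq:mass}),
$m_2(h\I_Q)\le\tau^2\eta^{2/3}\le\eta^\delta$ for small boxes, and
$[h]_J^3\le|\tau|^3\rho q^{-1/2}$ for $|J|=1$. Thus Proposition \ref{pn:exp}
applies. Use (\ref{eq:small}) with $R=C|\tau|$, $B=C(1+|\tau|)$, $\varepsilon=1$
and $\beta^3=\rho q^{-1/2}$. For $k\le k_1$ it gives
\[
\nu_k(y)=\I\{k=3\}\Theta(y,y,y)+O\big(\eta|\tau|(1+|\tau|)^{k_1}\big).
\]
By (\ref{eq:theta}),
$|\Theta(y,y,y)-\kappa(\ii\tau)^3|\le Cq^{-1/2}\tau^2\Lambda^{1/2}
\le C\eta|\tau|^{7/2}$. The claim in this range follows from (\ref{eq:exp}).

Now let $m_*<\tau^2\le c_0^2/\eta^2$. It suffices to show that
$|\varphi(h)|\le\eta^2$. Put $T_0=\lfloor q^{1/(4d)}\rfloor$. As long as the
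current function has $m_2>T_0m_*$, apply Lemma \ref{la:thin} with
$T=\lceil T_0^{1/2}\rceil$. Each such step leaves $m_2\ge cT_0^{1/2}m_*\ge m_*$.
Then apply the lemma once more, with $T=\lceil m_2/m_*\rceil\le T_0$, and call the
result $h'$.

Since $\tau^2\le q^2$, there are at most $C$ steps. Hence
$m_3/m_2\le C|\tau|\rho\le Cc_0q$ throughout, and every step is legitimate if $c_0$
is small. At the end,
\[
cm_*\le m_2(h')\le m_*,\qquad N\|h'\|_3^3\le Cc_0\,m_2(h').
\]
By (\ref{eq:t2}), with the last value of $T$,
\[
m_2(h'\I_Q)\le m_*q^{-1/(4d)}+C(|\tau|\eta m_*)^{2/3}T^{-1/3}.
\]
If there was only one step, then $T\ge\tau^2/m_*$ and the second term is at most
$Cm_*\eta^{2/3}$. Otherwise $T\ge cq^{1/(8d)}$ and it is at most
$Cm_*q^{-1/(24d)}$. In both cases $m_2(h'\I_Q)\le\eta^\delta$.

For small $c_0$, Proposition \ref{pn:exp} now gives
$|\varphi(h')|\le Ce^{-cm_*}$. Going back through (\ref{eq:t3}) a bounded number
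of times, we obtain $|\varphi(h)|\le Ce^{-cm_*}\le\eta^2$. \hfill$\Box$

\section{Appendix}

{\sc Proof of Proposition \ref{pn:graph}.}

{\em Step 1: patterns.} In $\nu_k(y)$, replace the $l$th factor by a component
$y_l=y_{s^l}$, with $s^l$ unbalanced, and put $u_l=u(s^l)$. The rows are distinct,
so integration over the $U_{i,j}$ removes every term in which some $s^l$ has an
entry $3$. We assume that there is none. Fine indices then occur only for
{\em oal}, where $n=q^{t-1}\ge q$, and they have $|u_l|\ge2$.

Given distinct rows $i_1,\ldots,i_k$, partition $\{l:j\in u_l\}$, for each column
$j$, according to the symbol $a_{i_l,j}$. These partitions form the {\em pattern}
$\alpha$. Their blocks, labelled by the column, are the {\em vertices}, and $V$ is
the set of vertices. The $l$th {\em edge} consists of the $|u_l|$ vertices that
contain $l$. It is called coarse or fine as $s^l$ is. Let $\#\alpha$ be the number
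of $k$-tuples of distinct rows with pattern $\alpha$.

There are at most $(Ck)^{Ck}$ choices of $s^1,\ldots,s^k$ and $\alpha$. We fix one
with $\#\alpha>0$. Then
\begin{equation}\label{eq:meet}
\begin{gathered}
\mbox{two edges share at most $t-1$ vertices, and}\\
\mbox{a coarse edge has at least $t+1$ vertices.}
\end{gathered}
\end{equation}
A vertex of degree one is {\em lone}. An edge is {\em light} if it is fine or
contains a lone vertex.

Call $\alpha$ a {\em triangle} if it has three edges, all coarse and of size $t+1$,
and all degrees equal $2$. Any two of its edges then share $(t+1)/2$ vertices,
and the $3(t+1)/2$ vertices lie in different columns. Define $\Theta$ as the total
contribution of the triangles to the trilinear form associated with $\nu_3$. It
vanishes unless $t$ is odd and $d\ge3(t+1)/2$.

\smallskip
{\em Step 2: cancellation.} For $m$ variables, M\"obius inversion gives
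\begin{equation}\label{eq:inj}
\I\{x_1,\ldots,x_m\mbox{ are distinct}\}=\sum_\gamma b_\gamma\I\{x\sim\gamma\},
\qquad\sum_\gamma|b_\gamma|=m!,
\end{equation}
where $\gamma$ runs over the partitions of $\{1,\ldots,m\}$. When this is summed
against a function with zero sum in a certain variable, the partitions having that
variable as a singleton contribute nothing.

Let $x_v$ be the image under $\pi_j$ of the symbol of a vertex $v$ in column $j$.
Let $H(x)$ be the expectation of $\prod_ly_l(X_{i_l})$ over $\omega$; this makes
sense for all $x\in[q]^V$. Let $Y_l$ be the root mean square of $y_l$ over
$u_l$-cells, viewed as a function of the $x_v$ in the $l$th edge. Let $\phi_l$ be
the number of entries $2$ in $s^l$.

The function $y_l$ depends on $\phi_l$ variables $\omega_{i_l,j}$ and has zero sum
in each. These variables are sampled without replacement at each vertex, and
independently at different vertices. Apply (\ref{eq:inj}) at each vertex and then
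(\ref{eq:holder}) with $p=2$. Since $(n)_m\ge(n/2)^m$ for $m\le k$, we obtain
\[
|H(x)|\le(Ck)^{Ck}\prod_ln^{-\phi_l/2}Y_l .
\]
This is trivial if all edges are coarse.

If $v$ is lone, then $H$ has zero sum in $x_v$. (If the corresponding entry of $s^l$
is $2$, then $H=0$.) Apply (\ref{eq:inj}) to the $x_v$ in each column. The
contribution of $\alpha$ to $\nu_k(y)$ is then at most $(Ck)^{Ck}$ times the
largest of the numbers
\begin{equation}\label{eq:gam}
\Gamma=\#\alpha\;q^{-|V|}\sum_{x\sim\gamma}\prod_ln^{-\phi_l/2}Y_l .
\end{equation}
Here $\gamma$ merges vertices within columns and leaves no lone vertex unmerged.

A coarse edge whose vertices all have degree at least $3$ may be {\em deleted}
from (\ref{eq:gam}) at the price of a factor $CB$. Indeed $Y_l\le CB$, and $V$ and
the lone vertices do not change. Also $\#\alpha$ does not decrease, because the
deleted row is determined by the others.

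\smallskip
{\em Step 3: ordering the edges.} Fix any order of the edges. A vertex that is not
lone is {\em opening} for the first edge containing it, {\em closing} for the last,
and {\em inner} for the others. Suppose that a given edge has $o$ lone, $p^+$
opening, $p^-$ closing and $z$ inner vertices, so that its size is
$|u|=o+p^++p^-+z$.

If the rows are chosen in order, there are at most $q^{(t-p^--z)_+}$ choices for
this edge. In the reverse order there are at most $q^{(t-p^+-z)_+}$. Taking the
geometric mean, we get
\[
\#\alpha\;q^{-|V|}\le\prod_{\rm edges}
q^{\{(t-p^--z)_++(t-p^+-z)_+-2o-p^+-p^-\}/2}.
\]

If $z\le t$, we {\em keep} the edge; the $\ell^2$ norm of $Y_l$ is
$q^{(|u|-t)/2}[y_l]$. If $z>t$, we replace $Y_l$ by the constant $CB$, regarded as a
function of the vertices that are not inner; its $\ell^2$ norm is
$CBq^{(|u|-z)/2}$. After the merging by $\gamma$, every variable is still an
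argument of at least two functions. The first edge is always kept. So
(\ref{eq:holder}) yields
\begin{equation}\label{eq:gain}
\Gamma\le C^kRB^{k-1}\prod_{\rm edges}q^{-g/2},
\end{equation}
where the {\em gain} $g$ of an edge is
\[
g=(t-1)\phi+
\begin{cases}
\min(|u|-t,\ o+p^+,\ o+p^-,\ o+t-z),&z\le t,\\
o,&z>t.
\end{cases}
\]
For $z\le t$ we used the identity
$(w-a)_++(w-b)_+-w=\max(w-a-b,-a,-b,-w)$ with $w=t-z$. All gains are nonnegative,
and we have the following two rules.
\begin{itemize}
\item[(G1)] A light edge has $g\ge1$.
\item[(G2)] A coarse edge has $g\ge1$ if $p^-\ge1$ and $p^-+z\le t$, and likewise
if $p^+\ge1$ and $p^++z\le t$.
\end{itemize}

Call a vertex {\em crowded} if it is inner for a kept edge. Its variable is an
argument of at least three functions. We may therefore use (\ref{eq:holder}) first
with $p=2$ for the variables that involve no crowded vertex, and then with $p=3$ for
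the rest. For a kept edge this replaces $[y_l]$ by at most $[y_l]_J$, where $J$ is
any set of columns in which the edge has crowded vertices. For a constant function
with a crowded vertex among its arguments, it saves a factor $q^{-1/6}\le\beta$.
This gives two more rules, either of which may be combined with (\ref{eq:gain}).
\begin{itemize}
\item[(G3)] If there is a crowded vertex, the bound may be multiplied by $\beta^3$.
\item[(G4)] The bound may be multiplied by $\varepsilon$ for every kept edge that has
at least two crowded vertices.
\end{itemize}

\smallskip
{\em Step 4: proof of (\ref{eq:theta}) and (\ref{eq:small}).} We have
$\beta^3\ge q^{-1/2}$. So for each pattern other than a triangle it suffices to
find an order with total gain at least $2$, or with total gain at least $1$ and a
crowded vertex.

By (\ref{eq:meet}), the second edge in any order has $p^-+z\le t-1$ and is kept.
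If it shares a vertex of degree at least $3$ with the first edge, that vertex is
crowded. If it is coarse and shares a vertex of degree $2$ with the first edge, it
has $g\ge1$. The same statements hold at the other end of the order.

If there are two light edges, (G1) suffices. Suppose there is exactly one. As
$\nu_1(y)=0$, we may assume $k\ge2$. If some vertex has degree at least $3$, begin
the order with two edges containing it. Otherwise take an edge that is not light
and put it second, after an edge that meets it. Either order suffices.

Suppose there is no light edge and some vertex has degree at least $3$. As long as
all degrees are at least $3$, delete an edge. By (\ref{eq:meet}), some vertex lies
outside the deleted edge and retains its degree. So we arrive at a pattern with a
vertex of degree $2$ and a vertex $v$ of degree at least $3$. Begin the order with
the two edges through the former, which gives a gain. If both contain $v$, then $v$
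is crowded. If not, two other edges contain $v$, and we make $v$ crowded by putting
them last.

There remains the case in which all edges are coarse and all degrees are $2$. By
(\ref{eq:meet}), every edge meets at least two others, so $k\ge3$. A graph with at
least four nodes and minimum degree two contains two disjoint adjacent pairs. For
$k\ge4$ we thus put one pair of intersecting edges at each end, and the total gain
is at least $2$. For $k=3$, put a largest edge in the middle. It has $o=z=0$ and
$p^\pm\le t-1$, so its gain is at least $\min(|u|-t,2)$. This is $2$ unless $\alpha$
is a triangle, and (\ref{eq:small}) is proved. For a triangle the middle edge has
gain $1$ and all edges are kept, which gives (\ref{eq:theta}).

\smallskip
{\em Step 5: proof of (\ref{eq:large}).} Delete edges as in Step 2 until no more can
be deleted, and let $k'$ edges remain. Then $|V|\le dk'$. A deleted edge is
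determined by any $t$ of its vertices, so $k\le k'+(dk')^t$ and $k'\ge ck^{1/d}$.
If at least half of the remaining edges are light, (G1) suffices, because
$q^{-1/2}\le\varepsilon$.

Otherwise at least $k'/2$ edges are coarse and have a vertex of degree $2$. They are
distinct as sets. The lemma of Erd\H os and Rado (1960) states that more than
$p!(m-1)^p$ distinct sets of size $p$ include $m$ sets whose pairwise intersections
all equal the same {\em kernel}. We thus find $m\ge ck^\chi$ such edges, with $m\ge3$
if $k\ge k_0$. Their parts outside the kernel, the {\em petals}, are disjoint.

If the kernel has at least two vertices, put these $m$ edges first. By
(\ref{eq:meet}) they are all kept, and the vertices of the kernel are crowded. Then
(G4) gives a factor $\varepsilon^m$.

Suppose the kernel has at most one vertex. In each of the $m$ edges $e$ choose a
vertex of degree $2$, which must lie in the petal, and let $e'$ be the other edge
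through it. Then $e'$ is not among the $m$ edges, and it meets at most $d$ petals. A
directed graph with outdegrees at most $d$ can be colored with $2d+1$ colors. Hence
we can select $e_1,\ldots,e_{m'}$, with $m'\ge m/(2d+1)$, such that $e_l'$ misses
the petal of $e_{l'}$ whenever $l\ne l'$. Begin the order with
$e_1',e_1,e_2',e_2,\ldots$. Each $e_l$ has a closing vertex. Those of its vertices
that occur earlier lie in $e_l'$ or in the kernel, so there are at most $t$ of them.
Now (G2) gives a factor $q^{-m'/2}\le\varepsilon^{m'}$. \hfill$\Box$

\medskip
{\sc Proof of Theorem \ref{tm:be}.} Let $\eta=\rho/q$. If $\eta\ge\eta_0$, the
theorem is trivial with $\kappa=0$. So let $\eta<\eta_0$, and consider first
{\em oas} or {\em oal}. Put $r_0=r/[r]$, $\kappa=\Theta(r_0,r_0,r_0)$ and
$G(x)=\Phi(x)+\kappa(1-x^2)\Phi'(x)/6$. Proposition \ref{pn:graph} gives the stated
properties of $\kappa$. Since $M_u=N$ for $|u|>t$, Proposition \ref{pn:var} gives
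$\Var\,S(r_0)=1+O(1/q)$.

The Fourier--Stieltjes transform of $G$ is
$\hat G(\tau)=e^{-\tau^2/2}(1+\kappa(\ii\tau)^3/6)$. Esseen's smoothing inequality
[Feller (1971), Section XVI.3] states that for every $T>0$,
\[
\sup_x|\Pr(S(r_0)\le x)-G(x)|\le\frac1\pi\int_{-T}^T
\frac{|\varphi(\tau r_0)-\hat G(\tau)|}{|\tau|}\,d\tau+\frac{24\sup|G'|}{\pi T}.
\]
Let $f$ be a step function and $T=c_0/\eta$. For $|\tau|\le\eta$ the numerator is
$O(\tau^2)$, and elsewhere Proposition \ref{pn:cf} applies. The right side is thus
$O(\eta+\eta^2\log(1/\eta))=O(\eta)$.

No constant depends on the length of the intervals of level $3$. For general $f$,
keep $A$ fixed and approximate $f$ in $L^3$ by step functions. Then $\rho$, $\kappa$
and the law of $S(r_0)$ converge, and the bound persists because $G$ is continuous.
For {\em oal}$^*$, average the bound, the variance and $\kappa$ over the orders of
the columns; the function $r_0$ is the same for all of them. Finally, passing from
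$S(r_0)$ to $W$ rescales $x$ by $1+O(1/q)$, which changes $G$ by $O(1/q)$ uniformly.
This proves (\ref{eq:main}). \hfill$\Box$

\medskip
{\sc Proof of Theorem \ref{tm:clt}.} Let
$v^2=\sum_{|u|>t}M_u\|f_u\|_2^2\ge N\|f_{rem}\|_2^2$. As $q\to\infty$, the cell
averages $E_1^{\otimes d}f$ converge to $f$ in $L^2$. By Proposition \ref{pn:var},
$N^2\sigma^2\sim v^2$, and the fine components contribute only $o(N)$ to
$\Var\,S(f)$. Hence $W-\sum_{|u|>t}M_u^{1/2}V_u/v\to0$ in probability. The terms
with $f_u=0$ vanish, and the other coefficients $M_u^{1/2}/v$ are bounded. Along
any subsequence on which they converge, Proposition \ref{pn:mclt} gives a standard
normal limit. Thus $\Delta\to0$.

If there is no coincidence defect, then $M_u=N$ for all $|u|>t$, so $v$ does not
depend on the order of the columns. Conditioning on that order gives the result for
{\em oal}$^*$. \hfill$\Box$

\medskip
{\sc Proof of Theorem \ref{tm:sharp}.} Let $\psi=1$ on $[0,1/2)$ and $\psi=-1$ on
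$[1/2,1)$, and put $f^\circ(x)=\prod_{j\le t+1}\psi(x_j)$. In (a) and (b) we use the
arrays of Bush (1952). Their rows are the values of the polynomials of degree less
than $t$ over $\mathbb F_q$ at $d$ distinct points.

\smallskip
(a) Take $f=f^\circ$ and let $q$ be a power of $2$. Then $r=f$ and $\rho=1$. If
$t=2$, then $S(f)$ is an integer with variance $O(q^2)$. By Chebyshev's inequality
it has an atom of mass at least $c/q$, and (a) follows.

Let $t\ge3$. After rescaling the symbols, the first $t+1$ columns list the
solutions of $b_1+\cdots+b_{t+1}=0$. For each nontrivial additive character $\xi$
put $z_j(\xi)=q^{-1/2}\sum_b\xi(b)\psi(\pi_j(b)/q)$. Then
\[
S(r_0)=q^{-1/2}\sum_\xi\prod_{j\le t+1}z_j(\xi),\qquad\sum_\xi z_j(\xi)^2=q,
\]
and the $z_j$ are independent copies of one random function $z$. We have
$Ez(\xi)z(\xi')=\I\{\xi=\xi'\}q/(q-1)$, so that
\[
v:=ES(r_0)^2=(q/(q-1))^t=1+t/q+O(q^{-2}).
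\]

The expectation of $\prod_{l\le4}\psi(\pi_j(b_l)/q)$ depends only on the
equalities among the $b_l$. It is $1$ if they pair off, and $O(1/q)$ otherwise.
Expand it in the indicators $\I\{b\sim\alpha\}$. The three pairings have
coefficients $1+O(1/q)$, the one-block partition has a bounded coefficient, and
partitions with a singleton vanish against nontrivial characters. Hence
$Ez(\xi_1)\cdots z(\xi_4)$ is zero unless $\xi_1\xi_2\xi_3\xi_4=1$. It is
$3+O(1/q)$ if the four characters are equal, and $O(1/q)$ if they are distinct.
Also $Ez(\xi)^2z(\xi')^2$ has the same value for all $\xi\ne\xi'$, and the identity
$\sum z(\xi)^2=q$ shows that this value is $1+O(q^{-2})$. Therefore
\[
ES(r_0)^4=3+(3^{t+1}-9)/q+O(q^{-2}).
\]
Since $f^2=1$, we have $\nu_2(r_0)=v-1$ and
$ES(r_0)^4=\nu_4(r_0)+6\nu_2(r_0)+3+O(1/N)$. Thus
\[
\nu_4(r_0)=(3^{t+1}-9-6t)/q+O(q^{-2})\ge c/q .
\]

Apply Proposition \ref{pn:exp} with $h=\tau r_0$, $|\tau|\le1$ and $\eta=1/q$. At
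$z=\ii$, the solution of (\ref{eq:fix}) is the constant $\log\cos(\tau/\sqrt N)$, so
$y=\ii\tan(\tau/\sqrt N)f$. As $\Lambda\le q^{-3/2}$, we obtain
\[
\varphi(\tau r_0)-e^{-v\tau^2/2}
=e^{-\tau^2/2}\sum_{k=3}^{k_1}\frac{(\ii\tau)^k}{k!}\nu_k(r_0)+O(q^{-3/2}).
\]
Choose a smooth $\zeta$ supported in $[-1,1]$ with
$\int\zeta(\tau)\tau^ke^{-\tau^2/2}d\tau=\I\{k=4\}$ for $3\le k\le k_1$. Its Fourier
transform has bounded variation, so the integral of the left side against $\zeta$
is $O(\Delta)$. Hence $c/q\le C\Delta+O(q^{-3/2})$, which proves (a).

\smallskip
(b) Write $t=2p-1$ and let $q\equiv1\pmod p$ be a large prime. Take disjoint sets
$I_1,I_2,I_3$ of $p$ columns each. Choose the evaluation points in $I_l$ to be the
roots of $x^p-c_l$, where $c_1,c_2,c_3$ are distinct nonzero $p$th powers. Let
$F_l=\prod_{j\in I_l}(x_j-1/2)$ and $f=F_1F_2+F_2F_3+F_3F_1$, so that $r=f$.

For polynomials $Q$ of degree less than $t$ and $R\ne0$ of degree at most $p-2$,
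consider the three distinct rows
\[
Q,\qquad Q+(c_2-c_3)(x^p-c_1)R,\qquad Q-(c_1-c_2)(x^p-c_3)R .
\]
The first two agree on $I_1$, the last two on $I_2$, and the first and third on
$I_3$. This gives $N(q^{p-1}-1)$ triples of rows that form a triangle. Every nonzero
term of $\Theta(f,f,f)$, including these, equals $((1-q^{-2})/12)^{3p}$. Hence
$\kappa\ge cq^{p-1}N^{-1/2}=cq^{-1/2}$, and (\ref{eq:main}) at $x=0$ proves (b).

\smallskip
(c) For even $q$, let the rows be all $b\in[q]^{t+1}$ with even sum, and take
$f=f^\circ$. This array has strength $t$, index $q/2$ and no repeated row. We have
\[
S(f)=\frac12\prod_{j\le t+1}\ \sum_{b\in[q]}(-1)^b\psi(\pi_j(b)/q).
\]
The factors are independent multiples of centered hypergeometric variables, which
are asymptotically normal. So $W$ converges in law to a product of $t+1$
independent standard normal variables. Its fourth moment is $3^{t+1}\ne3$, so it is
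not normal. \hfill$\Box$

\section*{References}
{\small
\begin{list}{}{\leftmargin=1.5em\itemindent=-1.5em\itemsep=0pt}
\item {\sc Bolthausen, E.} (1984). An estimate of the remainder in a combinatorial
central limit theorem. {\em Z. Wahrsch. Verw. Gebiete} {\bf 66} 379--386.
\item {\sc Bush, K. A.} (1952). Orthogonal arrays of index unity. {\em Ann. Math.
Statist.} {\bf 23} 426--434.
\item {\sc Erd\H os, P.} and {\sc Rado, R.} (1960). Intersection theorems for systems
of sets. {\em J. London Math. Soc.} {\bf 35} 85--90.
\item {\sc Feller, W.} (1971). {\em An Introduction to Probability Theory and Its
Applications} {\bf 2}, 2nd ed. Wiley, New York.
\item {\sc Finner, H.} (1992). A generalization of H\"older's inequality and some
probability inequalities. {\em Ann. Probab.} {\bf 20} 1893--1901.
\item {\sc G\"otze, F.} (1979). Asymptotic expansions for bivariate von Mises
functionals. {\em Z. Wahrsch. Verw. Gebiete} {\bf 50} 333--355.
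\item {\sc He, X.} and {\sc Qian, P. Z. G.} (2014). A central limit theorem for
general orthogonal array based space-filling designs. {\em Ann. Statist.} {\bf 42}
1725--1750.
\item {\sc Laipaporn, K.} (2005). Bounds in a combinatorial central limit theorem
for randomized orthogonal array sampling designs. Ph.D. dissertation, Chulalongkorn
Univ.
\item {\sc Loh, W.-L.} (1996). A combinatorial central limit theorem for randomized
orthogonal array sampling designs. {\em Ann. Statist.} {\bf 24} 1209--1224.
\item {\sc Loh, W.-L.} (2008). A multivariate central limit theorem for randomized
orthogonal array sampling designs in computer experiments. {\em Ann. Statist.}
{\bf 36} 1983--2023. arXiv:0708.0656.
\item {\sc McCullagh, P.} (2012). An asymptotic approximation for the permanent of
a doubly stochastic matrix. arXiv:1205.5723.
\item {\sc Owen, A. B.} (1992). Orthogonal arrays for computer experiments,
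integration and visualization. {\em Statist. Sinica} {\bf 2} 439--452.
\item {\sc Rerkruthairat, N.} and {\sc Thongtha, D.} (2016). A non uniform bound on
normal approximation of randomized orthogonal array sampling designs via Stein's
method. {\em Chiang Mai J. Sci.} {\bf 43} 1192--1204.
\item {\sc Sinkhorn, R.} (1964). A relationship between arbitrary positive matrices
and doubly stochastic matrices. {\em Ann. Math. Statist.} {\bf 35} 876--879.
\item {\sc Sungkamongkol, K.} (2009). An improvement of probability approximation
of randomized orthogonal array sampling. M.Sc. thesis, Chulalongkorn Univ.
\item {\sc Tang, B.} (1993). Orthogonal array-based Latin hypercubes. {\em J. Amer.
Statist. Assoc.} {\bf 88} 1392--1397.
\end{list}}

\end{document}
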